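\documentclass{amsart}
\usepackage{amssymb, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\FVL}{\mathrm{FVL}}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\FBLp}{\mathrm{FBL}^{(p)}}
\newcommand{\Hp}{H_{w^*}^{p}}
\newcommand{\Ip}{\overline{I}_{w^*}^{p}}

\begin{document}

\title[Upper bound properties via support functions]{Upper bound properties of free Banach lattices via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ianina and Oikhberg characterized the Fatou property and monotonic boundedness of the free $p$-convex Banach lattice over $X$, and of two larger function lattices, in terms of Gelfand-Phillips properties of $X$. We give a short proof of their theorem, with the same constants, which uses no operator ideals and no ultraproducts. Sufficiency comes from applying Pietsch's separation argument to the pointwise supremum of a net. Necessity comes from the fact that a seminorm bounded on a non-empty open set is continuous. The proof also shows that each of these lattice properties is equivalent to its countable version.
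\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}\label{sec:intro}

Free Banach lattices over a Banach space $X$ can be realized as spaces of functions on $X^*$, and this makes it possible to compare their order structure with the geometry of $X$. Let $X$ be a non-zero real Banach space, and let $1 \leq p < \infty$. For a positively homogeneous $f : X^* \to \R$, denote by $\|f\|_p$ the least $C \in [0,\infty]$ such that
\begin{equation}\label{eq:norm}
\sum_{j=1}^n |f(x_j^*)|^p \leq C^p \sup_{x \in \ball(X)} \sum_{j=1}^n |\langle x_j^*, x \rangle|^p
\end{equation}
for all finite families $x_1^*, \ldots, x_n^* \in X^*$. In particular, $|f(x^*)| \leq \|f\|_p \|x^*\|$. For $x \in X$, the function $\delta_x : x^* \mapsto \langle x^*, x \rangle$ has norm $\|x\|$. We write $\FVL[X]$ for the vector lattice generated by these functions under pointwise operations. Three Banach lattices will concern us (see \cite{OTTT,LT}):
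\begin{itemize}
\item $\Hp[X]$ consists of the positively homogeneous $f$ with $\|f\|_p < \infty$ which are weak$^*$ continuous on bounded sets;
\item $\Ip[X]$ is the closure of the ideal of those $f \in \Hp[X]$ which satisfy $|f| \leq \sum_{i=1}^n |\delta_{x_i}|$ for some $x_1, \ldots, x_n \in X$;
\item $\FBLp[X]$, the \emph{free $p$-convex Banach lattice}, is the closure of $\FVL[X]$ in $\Hp[X]$.
\end{itemize}
Thus $\FBLp[X] \subset \Ip[X] \subset \Hp[X]$, and the middle space is an ideal in the last one. The lattice $\FBL^{(\infty)}[X]$ is the closure of $\FVL[X]$ in the norm $\|f\|_\infty = \sup_{\ball(X^*)} |f|$. Its elements, too, are weak$^*$ continuous on bounded sets.

A Banach lattice $Z$ is \emph{monotonically bounded} if each norm bounded increasing net $(z_i) \subset Z_+$ is order bounded. It is \emph{$1$-monotonically bounded} if an upper bound can always be found with norm at most $\sup_i \|z_i\|$. For $\lambda \geq 1$, $Z$ has the \emph{$\lambda$-Fatou property} if $0 \leq z_i \uparrow z$ in $Z$ implies $\|z\| \leq \lambda \sup_i \|z_i\|$. Note that $1$-monotonic boundedness implies both of the other properties.

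On the Banach space side, a set $A \subset X$ is \emph{$p$-limited} if $\sum_n \sup_{a \in A} |\langle x_n^*, a \rangle|^p < \infty$ for every weakly $p$-summable sequence $(x_n^*) \subset X^*$. Such sets are bounded, by the Uniform Boundedness Principle. The set $A$ is \emph{relatively $p$-compact} if, for some $\bx = (x_n) \in \ell_p(X)$, it is contained in
$$
K_\bx = \Big\{ \sum_n t_n x_n : (t_n) \in \ball(\ell_{p'}) \Big\} .
$$
The space $X$ has the \emph{Gelfand-Phillips property of order $p$} (\emph{$p$-GPP}) if its $p$-limited subsets are relatively $p$-compact, and the \emph{weak $p$-GPP} if they are relatively compact; see \cite{DP,IO}.

The study of upper bounds in free Banach lattices goes back to \cite{ART}, which treats $X = \ell_1(\Gamma)$ and $X = L_1$, and was continued in \cite{ABT}. Ianina and Oikhberg then obtained the following complete answer \cite[Theorem 4.1 and Corollaries 4.8, 5.3, 5.4, 5.11]{IO}.

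\begin{theorem}\label{main}
Let $1 \leq p < \infty$ and $\lambda \geq 1$.
\begin{enumerate}[\rm(A)]
\item The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $X$ has the $p$-GPP;
\item $\FBLp[X]$ is $1$-monotonically bounded;
\item $\FBLp[X]$ is monotonically bounded;
\item $\FBLp[X]$ has the $\lambda$-Fatou property;
\item $\Ip[X]$ is $1$-monotonically bounded;
\item $\Ip[X]$ is monotonically bounded.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $X$ has the weak $p$-GPP;
\item $\Hp[X]$ is $1$-monotonically bounded;
\item $\Hp[X]$ is monotonically bounded;
\item $\Hp[X]$ has the $\lambda$-Fatou property;
\item $\Ip[X]$ has the $\lambda$-Fatou property.
\end{enumerate}
\item $\FBL^{(\infty)}[X]$ has the $\lambda$-Fatou property if and only if $\dim X < \infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{IO}, the only one we know of, passes through operators. It uses ultraproducts of $p$-summing operators, the duality between $p$-compact and quasi-$p$-nuclear operators from \cite{DPS}, and a criterion for $p$-compactness which rests on $p$-integral operators and the Metric Approximation Property. Failure of the Fatou property is then established by two separate perturbation arguments, one for (A) and one for (B).

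The proof below needs none of these. In Section \ref{sec:sets} we express the relevant properties of a set through its support function. In Section \ref{sec:suff} we dominate the pointwise supremum of a net by a single support function, which gives sufficiency. In Section \ref{sec:nec} we observe that the Fatou property forces the support function of a $p$-limited set to be bounded on some open set, and hence continuous. This one observation, applied to two topologies, settles necessity of the Gelfand-Phillips conditions for all the Fatou statements. It also yields the countable version of the theorem (Corollary \ref{countable}).

\begin{remark}\label{credit}
Several ingredients are borrowed, although we prove them here. Support functions appear in both \cite{IO} and \cite{PMT}. Lemma \ref{pietsch} combines the classical proof of Pietsch's Domination Theorem \cite[Theorem 2.12]{DJT} (used for free lattices in \cite{ART,JLTTT}) with the polarity argument of \cite[Lemmas 4.4, 4.5]{IO}, itself motivated by \cite{PMT}. The topology $\tau_p$ below, and its use for studying elements of $\FBLp[X]$, are due to Pariente-Mart\'{\i}n and Tradacete \cite[Section 4]{PMT}. We claim no novelty for Lemma \ref{free}: its first part is a variant of \cite[Proposition 2.6]{Oi}, proved by the method of \cite[Lemma 4.2]{PMT}. Testing the Fatou property on a truncated net is an idea from \cite{ART,IO}. Our contributions are the open set argument of Theorem \ref{nec}, the covering argument in Proposition \ref{membership}, and the passage to the pointwise supremum in Theorem \ref{suff}.
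\end{remark}

We write $\ball(X)$ for the closed unit ball of $X$, and $p'$ for the exponent conjugate to $p$. Subsets of $X$ are assumed non-empty, and $p < \infty$ unless stated otherwise. Apart from elementary functional analysis, we use two published results.
\begin{itemize}
\item \emph{The universal property} \cite[Theorem 6.1]{JLTTT}. If the Banach lattice $Z$ is $p$-convex with constant $1$, and $T : X \to Z$ is a linear contraction, then there is a contractive lattice homomorphism $\widehat{T} : \FBLp[X] \to Z$ with $\widehat{T} \delta_x = Tx$ for all $x \in X$.
\item \emph{The Banach-Dieudonn\'e Theorem} \cite[Section 2.7]{Meg}. Let $bw^*$ be the topology on $X^*$ of uniform convergence on compact subsets of $X$. A real function on $X^*$ is $bw^*$-continuous if and only if it is weak$^*$ continuous on bounded sets. The $bw^*$-continuous linear functionals are the functions $\delta_x$, $x \in X$.
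\end{itemize}

\section{Functions generated by sets}\label{sec:sets}

The \emph{support function} of a bounded set $A \subset X$ is the seminorm
$$
h_A(x^*) = \sup_{a \in A} |\langle x^*, a \rangle| .
$$
If $F$ is finite, then $h_F = \bigvee_{a \in F} |\delta_a| \in \FVL[X]$. In general, $h_A$ is the pointwise supremum of the increasing net $(h_F)$, indexed by the finite sets $F \subset A$. We have $h_{A+B} \leq h_A + h_B$, with equality for symmetric sets. By a \emph{disk} we mean a bounded, closed, absolutely convex subset of $X$. For a disk $D$, the Hahn-Banach Theorem gives
\begin{equation}\label{eq:inclusion}
A \subset D \iff h_A \leq h_D .
\end{equation}

Let $\bx = (x_n) \in \ell_p(X)$, with norm $\|\bx\| = (\sum_n \|x_n\|^p)^{1/p}$. The series defining $K_\bx$ converge uniformly on $\ball(\ell_{p'})$, and this ball is compact under coordinatewise convergence. Hence $K_\bx$ is a compact disk. Its support function is
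$$
\rho_\bx = \Big( \sum_n |\delta_{x_n}|^p \Big)^{1/p} ,
$$
and interchanging the sums in \eqref{eq:norm} shows that $\|\rho_\bx\|_p \leq \|\bx\|$. Let $\tau_p$ be the locally convex topology on $X^*$ generated by the seminorms $\rho_\bx$.

\begin{lemma}\label{dictionary}
A bounded set $A \subset X$ is
\begin{enumerate}[\rm(1)]
\item $p$-limited if and only if $\|h_A\|_p < \infty$;
\item relatively compact if and only if $h_A$ is $bw^*$-continuous;
\item relatively $p$-compact if and only if $h_A$ is $\tau_p$-continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sequence $(x_n^*)$ is weakly $p$-summable exactly when the quantity $\sup_{x \in \ball(X)} \sum_n |\langle x_n^*, x \rangle|^p$ is finite, so the ``if'' part follows from \eqref{eq:norm}. If $\|h_A\|_p = \infty$, choose for each $k$ a finite family for which this quantity is at most $2^{-k}$, while $\sum_j h_A(x_j^*)^p \geq 1$. The concatenation of these families shows that $A$ is not $p$-limited.

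(2), (3) A seminorm is continuous if and only if it is dominated by a multiple of the maximum of finitely many generating seminorms. For $bw^*$, such a bound is at most $h_K$ for one compact disk $K$ (take a closed absolutely convex hull). For $\tau_p$, it is at most one $\rho_\bx$ (rescale and concatenate). Now apply \eqref{eq:inclusion}.
\end{proof}

The next two lemmas show how to dominate functions by support functions.

\begin{lemma}\label{pietsch}
Suppose $f : X^* \to [0,\infty)$ is positively homogeneous and $bw^*$-lower semicontinuous, with $\|f\|_p < \infty$. Then there is a disk $D \subset X$ such that $f \leq h_D$ and $\|h_D\|_p \leq \|f\|_p$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|_p = 1$. The functions
$$
x \mapsto \sum_{j=1}^n \big( |\langle x_j^*, x \rangle|^p - f(x_j^*)^p \big) \qquad (n \geq 1, \ x_1^*, \ldots, x_n^* \in X^*)
$$
form a convex cone in $\ell_\infty(\ball(X))$. By \eqref{eq:norm}, this cone misses the open convex cone $\{\varphi : \sup \varphi < 0\}$. Separating the two, we obtain a positive functional $m$ on $\ell_\infty(\ball(X))$, with $m(1) = 1$, which is non-negative on the first cone. Put
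$$
q(x^*) = m\big( |\langle x^*, \cdot \rangle|^p \big)^{1/p} .
$$
Then $q$ is positively homogeneous, $f \leq q$, and $\|q\|_p \leq 1$. Since $q^p$ is convex and even, the set $Q = \{q \leq 1\}$ is absolutely convex.

The disk $D = \{x \in X : |\delta_x| \leq q\}$ satisfies $h_D \leq q$, so $\|h_D\|_p \leq 1$. If $f \leq h_D$ fails, then by homogeneity there is $x_0^*$ with $h_D(x_0^*) \leq 1 < f(x_0^*)$. The $bw^*$-closed set $\{f \leq 1\}$ contains $Q$ but not $x_0^*$. Separating $x_0^*$ from the $bw^*$-closure of $Q$, we find $x \in X$ such that $|\delta_x| \leq 1$ on $Q$ and $\langle x_0^*, x \rangle > 1$. The first condition says that $x \in D$, so the second contradicts $h_D(x_0^*) \leq 1$.
\end{proof}

\begin{lemma}\label{free}
Let $g \in \FBLp[X]$.
\begin{enumerate}[\rm(1)]
\item If $\|g\|_p < c$, then $|g| \leq \rho_\bx$ for some $\bx \in \ell_p(X)$ with $\|\bx\| < c$.
\item The function $g$ is $\tau_p$-continuous.
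\end{enumerate}
\end{lemma}

\begin{proof}
(1) For positively homogeneous $f$, set $\nu(f) = \inf \{ \|\bx\| : |f| \leq \rho_\bx \}$, and let $N = \{f : \nu(f) < \infty\}$. Note that $|f(x^*)| \leq \nu(f) \|x^*\|$. Suppose $|f_k| \leq \rho_{\bx_k}$ and $\|\bx_k\| < t_k$, where $t = \sum_k t_k < \infty$. With $\theta_k = t_k/t$, Jensen's inequality gives
$$
\Big( \sum_k |f_k| \Big)^p \leq \sum_k \theta_k^{1-p} \rho_{\bx_k}^p = \rho_\by^p ,
$$
where $\by$ lists the terms of all the sequences $\theta_k^{1/p-1} \bx_k$. Here $\|\by\|^p \leq \sum_k \theta_k^{1-p} t_k^p = t^p$. Thus $\nu(\sum_k |f_k|) \leq \sum_k \nu(f_k)$. It follows that $\nu$ is a lattice norm on $N$, and that every absolutely convergent series in $N$ converges in norm to its pointwise sum. So $N$ is a Banach lattice. Its functional calculus is pointwise, since evaluations are lattice homomorphisms. Concatenating sequences gives
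$$
\nu\Big( \Big( \sum_{k=1}^n |f_k|^p \Big)^{1/p} \Big)^p \leq \sum_{k=1}^n \nu(f_k)^p ,
$$
so $N$ is $p$-convex with constant $1$.

As $\nu(\delta_x) \leq \|x\|$, the universal property provides a contractive lattice homomorphism $\FBLp[X] \to N$ which fixes every $\delta_x$, and hence every element of $\FVL[X]$. Convergence in either norm implies pointwise convergence, so this map fixes $g$ as well. Therefore $\nu(g) \leq \|g\|_p < c$.

(2) Fix $x_0^* \in X^*$ and $\vr > 0$. By (1), there are $g_0 \in \FVL[X]$ and $\bx$ with $|g - g_0| \leq \rho_\bx$ and $\|\bx\| < \vr$. Put $r = \vr (1 + \|x_0^*\|)$. On the $\tau_p$-neighborhood $\{\rho_\bx < r\}$ of $x_0^*$, the function $g$ is within $r$ of the $\tau_p$-continuous function $g_0$. Hence the oscillation of $g$ at $x_0^*$ is at most $2r$, which is arbitrarily small.
\end{proof}

By Lemma \ref{dictionary}, $h_A$ lies in $\Hp[X]$ precisely when $A$ is $p$-limited and relatively compact. For the two smaller lattices we have the following criterion, whose operator form is \cite[Proposition 3.8 and Corollary 5.9]{IO}.

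\begin{proposition}\label{membership}
For a bounded set $A \subset X$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $A$ is relatively $p$-compact;
\item $h_A \leq g$ for some $g \in \Ip[X]$;
\item $h_A \in \FBLp[X]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2): If $A \subset K_\bx$, then $h_A \leq \rho_\bx$. Let $\bx'$ be $\bx$ with the terms after the $n$-th replaced by zero. Then $\rho_{\bx'} \leq \sum_{i \leq n} |\delta_{x_i}|$, and $0 \leq \rho_\bx - \rho_{\bx'} \leq \rho_{\bx - \bx'}$. As $\|\bx - \bx'\| \to 0$ when $n \to \infty$, we conclude that $\rho_\bx \in \Ip[X]$.

(2) $\Rightarrow$ (3): Fix $\vr > 0$. There are $x_1, \ldots, x_n \in X$ and $u \in \Hp[X]_+$ such that $g \leq \sum_i |\delta_{x_i}| + u$ and $\|u\|_p < \vr$. The sum $\sum_i |\delta_{x_i}|$ is the support function of the compact disk $K = \{\sum_i t_i x_i : |t_i| \leq 1\}$. By Lemma \ref{pietsch}, $u \leq h_D$ for a disk $D$ with $\|h_D\|_p < \vr$. Then $K + D$ is a disk and $h_A \leq h_{K+D}$, so $A \subset K + D$ by \eqref{eq:inclusion}.

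Take $\eta > 0$ so small that $C = \eta K + D$ still satisfies $\|h_C\|_p < \vr$. Finitely many translates of $[-\eta,\eta]^n$ cover $[-1,1]^n$, so finitely many translates of $\eta K$ cover $K$. Thus $A \subset F + C$ for a finite set $F$. Discard those $y \in F$ for which $y + C$ misses $A$. Since $C$ is symmetric, we now have both $A \subset F + C$ and $F \subset A + C$, whence
$$
|h_A - h_F| \leq h_C .
$$
So $h_A$ is within $\vr$ of $h_F \in \FVL[X]$ in the norm $\| \cdot \|_p$, and (3) follows.

(3) $\Rightarrow$ (1): Lemma \ref{free}(1) gives $h_A \leq \rho_\bx$ for some $\bx$, so $A \subset K_\bx$ by \eqref{eq:inclusion}.
\end{proof}

\section{Sufficient conditions for upper bounds}\label{sec:suff}

\begin{theorem}\label{suff}
\begin{enumerate}[\rm(1)]
\item If $X$ has the $p$-GPP, then $\FBLp[X]$ and $\Ip[X]$ are $1$-monotonically bounded.
\item If $X$ has the weak $p$-GPP, then $\Hp[X]$ is $1$-monotonically bounded, and $\Ip[X]$ has the $1$-Fatou property.
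\end{enumerate}
\end{theorem}

\begin{proof}
Let $(f_i)$ be an increasing net in $\Hp[X]_+$ with $c = \sup_i \|f_i\|_p < \infty$. Its pointwise supremum $f$ is finite, positively homogeneous, and $bw^*$-lower semicontinuous. Inequality \eqref{eq:norm} involves only finitely many values of a function, so it passes to the limit, giving $\|f\|_p \leq c$. By Lemma \ref{pietsch}, there is a disk $D$ such that
$$
f_i \leq h_D \ \text{ for all } i, \qquad \|h_D\|_p \leq c .
$$
By Lemma \ref{dictionary}, $D$ is $p$-limited.

(1) Here $D$ is relatively $p$-compact. By Proposition \ref{membership}, the upper bound $h_D$ belongs to $\FBLp[X]$, and hence to $\Ip[X]$.

(2) Here $D$ is compact, so $h_D \in \Hp[X]$. If moreover $f_i \uparrow g$ in the ideal $\Ip[X]$, then $g \wedge h_D$ is an upper bound of the net in that ideal. Therefore $g \leq h_D$, and $\|g\|_p \leq c$.
\end{proof}

\section{Necessary conditions for upper bounds}\label{sec:nec}

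\begin{theorem}\label{nec}
Let $Z$ be one of $\FBLp[X]$ $(1 \leq p \leq \infty)$, $\Ip[X]$, or $\Hp[X]$ $(1 \leq p < \infty)$. Let $\tau$ be a locally convex topology on $X^*$ for which all elements of $Z$ are continuous. Suppose that $Z$ is monotonically bounded, or has the $\lambda$-Fatou property for some $\lambda$. Then $h_A$ is $\tau$-continuous for every bounded $A \subset X$ with $\|h_A\|_p < \infty$.
\end{theorem}

\begin{proof}
We first find $g \in Z$ and a non-empty $\tau$-open set $U$ such that $h_A \leq g$ on $U$. Let $F$ range over the finite subsets of $A$. If $Z$ is monotonically bounded, take for $g$ an upper bound of the net $(h_F)$, and put $U = X^*$.

If $Z$ has the $\lambda$-Fatou property, pick $x \in X$ with $\|x\| > \lambda \|h_A\|_p$. The increasing net $(h_F \wedge |\delta_x|)$ has norms at most $\|h_A\|_p$, so its upper bound $|\delta_x|$ cannot be its supremum. Hence the net has an upper bound $g \in Z$ with $g \not\geq |\delta_x|$. The set $U = \{g < |\delta_x|\}$ is non-empty and $\tau$-open. On $U$, the inequality $h_F \wedge |\delta_x| \leq g$ forces $h_F \leq g$. Taking the supremum over $F$, we get $h_A \leq g$ on $U$.

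Now fix $x_0^* \in U$. For all $y^*$ in some $\tau$-neighborhood of $0$, we have $x_0^* + y^* \in U$ and $g(x_0^* + y^*) < g(x_0^*) + 1$. For such $y^*$,
$$
h_A(y^*) \leq h_A(x_0^* + y^*) + h_A(x_0^*) \leq 2 g(x_0^*) + 1 .
$$
The seminorm $h_A$ is thus bounded on a neighborhood of $0$, so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both (A) and (B), condition (1) implies all the others, by Theorem \ref{suff}. For the converses, let $A$ be $p$-limited, so that $\|h_A\|_p < \infty$.

(A) Since (2) $\Rightarrow$ (3) and (5) $\Rightarrow$ (6), we need only consider (3), (4), and (6). Under (3) or (4), Lemma \ref{free}(2) allows us to apply Theorem \ref{nec} with $Z = \FBLp[X]$ and $\tau = \tau_p$. Then $A$ is relatively $p$-compact, by Lemma \ref{dictionary}(3). Under (6), the net $(h_F)$ has an upper bound $g \in \Ip[X]$. Then $h_A \leq g$, and $A$ is relatively $p$-compact by Proposition \ref{membership}.

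(B) Under any of (2)--(5), Theorem \ref{nec} applies with $\tau = bw^*$. Then $A$ is relatively compact, by Lemma \ref{dictionary}(2).

(C) If $\FBL^{(\infty)}[X]$ has the $\lambda$-Fatou property, apply Theorem \ref{nec} with $\tau = bw^*$ to the set $\ball(X)$, for which $\|h_{\ball(X)}\|_\infty = 1$. By Lemma \ref{dictionary}(2), $\ball(X)$ is compact, so $\dim X < \infty$. Conversely, if $\dim X < \infty$, then $h_{\ball(X)}$ is the $\| \cdot \|_\infty$-limit of functions $h_F$, with $F$ a finite $\vr$-net of $\ball(X)$. It is therefore the greatest element of the unit ball of $\FBL^{(\infty)}[X]$, and this lattice is $1$-monotonically bounded.
\end{proof}

In \cite[Remark 5.12]{IO}, failure of the countable upper bound properties is obtained under an additional assumption on the operator involved. No such assumption is needed.

\begin{corollary}\label{countable}
Theorem \ref{main} remains true if increasing nets are replaced by increasing sequences in the definitions of $(1$-$)$monotonic boundedness and of the $\lambda$-Fatou property.
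\end{corollary}

\begin{proof}
Only necessity requires an argument. If $A = \{a_1, a_2, \ldots\}$ is countable, the preceding two proofs work with the sequence of sets $F = \{a_1, \ldots, a_n\}$. Now let $A$ be any bounded set with $\|h_A\|_p < \infty$. By the countable case, every countable subset of $A$ is relatively compact, and in part (A) even relatively $p$-compact. Hence $A$ is relatively compact, which settles (B) and (C). In particular, $A$ has a countable dense subset $A_0$. In part (A), $A_0$ lies in some $K_\bx$, and so does $A$, because $K_\bx$ is closed.
\end{proof}

\end{document}
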